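\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[Jordan property and pseudoconvex shells]{Jordan property and Tits alternative for compact complex manifolds with a pseudoconvex shell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact complex manifold of dimension at least three. Suppose that some smooth bimeromorphic model of $X$ contains a non-separating strongly pseudoconvex real hypersurface. We show that the group of automorphisms acting trivially on $H^1(X,\Z)$ has a linear normal subgroup with finitely generated virtually abelian quotient. Hence $\Aut(X)$ has the Jordan property, even for infinite torsion subgroups, and satisfies the Tits alternative. This applies to Kato manifolds, to locally conformally K\"ahler manifolds with potential, and to all their smooth bimeromorphic models.
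\end{abstract}

\maketitle

\section{Introduction}

Complex manifolds are connected throughout. A group is {\it Jordan} if its finite subgroups have abelian subgroups of uniformly bounded index, and {\it T-Jordan} if the same holds for all its torsion subgroups. It satisfies the {\it Tits alternative} if each subgroup is virtually solvable or contains a non-abelian free group. Meng and Zhang \cite[Theorem 1.6]{MZ} proved that $\Aut(X)$ is Jordan for every projective variety $X$. Their theorem leads to the following question.

\begin{question}\label{Q} {\rm (cf.~\cite[\S 1]{MPZ}, \cite{LMZ})}
Let $X$ be a compact complex manifold. Is $\Aut(X)$ Jordan? Is it T-Jordan?
\end{question}

The Jordan property was extended to K\"ahler varieties by Kim \cite{Ki}, and to Fujiki's class $\mathcal C$ by Meng, Perroni and Zhang \cite{MPZ}. Outside class $\mathcal C$, it was proved for surfaces by Prokhorov and Shramov \cite{PS}, for parallelizable manifolds by Golota \cite{Go}, and for Hopf manifolds by Savelyeva; see \cite{Go} and \cite{LMZ} for these and further cases. Jia \cite{Ji} studied torsion subgroups and the Tits alternative for surfaces.

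We do not settle Question \ref{Q} in general. We answer both of its parts for a bimeromorphically invariant class of non-K\"ahler manifolds, in every dimension at least three.

A {\it shell} in a compact complex manifold $N$ is a compact connected smooth real hypersurface $M$ with definite Levi form, such that $N\setminus M$ is connected. We say that a compact complex manifold is {\it of shell type} if it is bimeromorphic to a manifold with a shell. Shells were introduced by Kato \cite{Ka78, Ka79}. When a neighbourhood of $M$ is biholomorphic to a neighbourhood of the round sphere, $N$ is called a {\it Kato manifold}. Kato manifolds are built from arbitrary smooth modifications of a ball over finitely many points (cf.~\cite{IOPR}).

Our main results are as follows.

\begin{theorem}\label{thJ}
Let $X$ be a compact complex manifold of shell type with $\dim X\ge 3$. Then $\Aut(X)$ is T-Jordan, in particular Jordan, and satisfies the Tits alternative.
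\end{theorem}

\begin{theorem}\label{thS}
Let $X$ be as in Theorem $\ref{thJ}$, and let $\Gamma\le\Aut(X)$ be the subgroup acting trivially on $H^1(X,\Z)$. Then $\Gamma$ has a normal subgroup $\Lambda$, embeddable in some $\GL_d(\C)$, such that $\Gamma/\Lambda$ is finitely generated and virtually abelian. (Theorem $\ref{thS2}$ is more precise.)
\end{theorem}

\begin{corollary}\label{cor}
The conclusions of Theorem $\ref{thJ}$ hold if $\dim X\ge3$ and some finite \'etale cover of $X$ is bimeromorphic to a Kato manifold, or to a compact locally conformally K\"ahler manifold with potential in the sense of \cite{OV}.
\end{corollary}

\begin{remark}\label{rmk}
The Jordan constant in Theorem \ref{thJ} is not bounded by the diffeomorphism type of $X$. Let $L$ be a line bundle of degree $a>0$ on an elliptic curve. Let $X_a$ be the complement of the zero section in $L^{-1}\oplus L^{-1}$, divided by $v\mapsto v/2$. The unit sphere bundle of a negatively curved metric is a shell. As $L^{-1}\oplus L^{-1}$ is trivial as a real bundle, each $X_a$ is diffeomorphic to $(S^1)^3\times S^3$. The theta group of $L$ contains a Heisenberg group of order $a^3$. This group acts faithfully on $X_a$, and its abelian subgroups have index at least $a$. This use of theta groups is due to Zarhin \cite{Za}; see also \cite{CPS}.
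\end{remark}

In \cite[Lemma 2.5]{MZ}, automorphisms are controlled by an invariant ample class. Here we use the holomorphic functions near one end of an infinite cyclic cover of $X$. By Kato's construction, their germs form an increasing union $\bigcup_k R_k$ of analytic local rings. For Hopf manifolds this union is a single local ring, and one can linearize at its closed point. In general the $R_k$ are distinct, and an automorphism need not preserve any of them. Our key Lemma \ref{key} shows that a large subgroup moves the index $k$ by a uniformly bounded amount. It then acts on a finite-dimensional space of jets along a subvariety of the cover. This subvariety is not assumed to be compact, or to have closed image in $X$.

The idea of working along an invariant subvariety is taken from \cite{MPZ}. To prove that the action on jets is faithful we lift arcs, as Denef and Loeser do in \cite{DL}.

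\section{Preliminary results}

\begin{setup}\label{facts}
A {\it modification} is a proper bimeromorphic holomorphic map. A modification of a normal space has connected fibres, and holomorphic functions descend along it. We use three classical theorems.
\begin{itemize}
\item[(1)] (Rossi \cite{Ro}, Andreotti--Siu \cite{AS}) Let $M$ be a compact connected strongly pseudoconvex hypersurface in a complex manifold of dimension at least $3$. Then a neighbourhood of $M$ embeds openly in a normal Stein space, in which $M$ bounds a relatively compact Stein domain $S$ on its pseudoconvex side.
\item[(2)] (Grauert \cite{Gr}) A normal complex space with an exhaustion function that is strictly plurisubharmonic outside a compact set is a modification of a normal Stein space over finitely many points.
\item[(3)] (Hartogs, see \cite{MP}) Let $K$ be a compact subset of a connected normal Stein space $S$ of dimension at least $2$, with $S\setminus K$ connected. Then $\OO(S)=\OO(S\setminus K)$. In particular, the space $S$ in (1) is determined by a collar of $M$.
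\end{itemize}
\end{setup}

\begin{lemma}\label{groups}
The following hold.
\begin{itemize}
\item[(1)] {\rm (Minkowski)} A torsion subgroup of $\GL_m(\Z)$ injects into $\GL_m(\Z/3)$.
\item[(2)] {\rm (Jordan--Schur \cite[Theorem 36.14]{CR})} There is a constant $C_d$ such that each torsion subgroup of $\GL_d(\C)$ has an abelian subgroup of index at most $C_d$.
\item[(3)] {\rm (Tits \cite{Ti})} $\GL_d(\C)$ satisfies the Tits alternative. The alternative passes to subgroups, to extensions, and to quotients by finite normal subgroups.
\end{itemize}
\end{lemma}

An {\it arc} is a germ of a holomorphic map from $(\C,0)$, with parameter $t$. The next lemma is a standard form of Newton's method.

\begin{lemma}\label{newton}
Let $P:(\C^n,0)\to(\C^n,0)$ be holomorphic with Jacobian determinant $J$. Let $\gamma$ be an arc at $0$ such that $J\circ\gamma$ has finite order $\delta$. If $j>2\delta$ and $\beta$ is an arc with $\beta\equiv P\circ\gamma \bmod t^j$, then $\beta=P\circ\gamma'$ for an arc $\gamma'\equiv\gamma\bmod t^{j-\delta}$.
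\end{lemma}

\begin{proof}
Write $P(\gamma+t^\delta u)=P(\gamma)+t^\delta\,dP(\gamma)u+t^{2\delta}Q(t,u)$, with $Q$ of order at least $2$ in $u$. The matrix $B=t^\delta dP(\gamma)^{-1}$ is holomorphic in $t$. The equation $P(\gamma+t^\delta u)=\beta$ becomes
$$u+BQ(t,u)=t^{-2\delta}B(\beta-P\circ\gamma).$$
The implicit function theorem gives a solution $u=O(t^{j-2\delta})$.
\end{proof}

\begin{setup}\label{cover}
For the rest of this section, $N$ is a compact complex manifold of dimension $n\ge 3$ with a shell $M$. Intersection with $M$ defines a surjection $\pi_1(N)\to\Z$, and hence an infinite cyclic cover $\widetilde N$. A lift $M_0$ of $M$ cuts $\widetilde N$ into two connected open sets. Let $W$ be the one on the pseudoconvex side. Let $\tau$ be the generator of the deck group with $\tau(\overline W)\subset W$, and put
$$M_k=\tau^k(M_0),\qquad W_k=\tau^k(W)\qquad(k\in\Z).$$
The $W_k$ form a basis of neighbourhoods of one end of $\widetilde N$, which we call {\it the end}. Let $S$ be the Stein domain bounded by $M_0$, as in \ref{facts}(1).
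\end{setup}

The following is Kato's construction \cite{Ka78, Ka79}, in the form that we need.

\begin{lemma}\label{kato}
There are holomorphic maps $\pi:W\to S$ and $f:S\to S$ of generic rank $n$, a point $o\in S$ and a finite set $\Sigma\subset S$ such that:
\begin{itemize}
\item[(1)] $\pi$ is the identity on a collar of $M_0$, $\pi\circ\tau=f\circ\pi$, and $\OO(W)=\pi^*\OO(S)$.
\item[(2)] $f(o)=o$, and $f^m\to o$ uniformly on $S$. Thus $\pi$ tends to $o$ along the end.
\item[(3)] $\pi$ is a modification over $S\setminus\{o\}$. It is an isomorphism over the complement of $\{o\}\cup\bigcup_{i\ge0}f^i(\Sigma)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $m\ge1$, glue a copy $S_m$ of $S$ to $W\setminus W_m$ along a neighbourhood of $M_m$, using $\tau^m$. This gives a normal space $V_m$ with strongly pseudoconvex boundary $M_0$. By \ref{facts}(2) and (3), there is a modification
$$q_m:V_m\to S$$
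over a finite set $\Sigma_m$, equal to the identity near $M_0$. By the identity theorem, the restrictions of the $q_m$ to $W\setminus\overline W_m$ glue to a map $\pi:W\to S$.

Let $f$ be the restriction of $q_1$ to $S_1=S$. Then $\pi\circ\tau=f\circ\pi$ near $M_0$, hence on $W$. Likewise $q_m|_{S_m}=f^m$. A function on $W$ extends from the collar to $S$ by \ref{facts}(3), and is the pullback of this extension. This proves (1).

The set $f(S)$ is relatively compact in $S$, so the iterates of $f$ form a normal family. Let $g=\lim f^{m_i}$, with $m_i$ increasing. Passing to a subsequence, we may assume that $f^{m_{i+1}-m_i}$ has a limit point $r$. Then $r\circ g=g$. The fixed set of $r$ is a compact analytic subset of a Stein space, so it is finite. Hence $g$ is constant, say with value $o$. As $g$ commutes with $f$, we have $f(o)=o$. Every limit of iterates is constant and fixes $o$. This proves (2).

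Over the complement of $\overline{f^m(S)}$, the maps $\pi$ and $q_m$ coincide. Moreover, $q_{m+1}$ is the composite of $q_1$ with a modification of $V_1$ given by $q_m$ over $S_1$. So we may take $\Sigma_{m+1}=\Sigma_1\cup f(\Sigma_m)$, and (3) holds with $\Sigma=\Sigma_1$.
\end{proof}

\begin{setup}\label{rings}
Put
$$\pi_k=\pi\circ\tau^{-k}:W_k\to S,\qquad Z_k=\pi_k^{-1}(o)=\tau^k(Z_0).$$
Each $Z_k$ is a closed analytic subset of $\widetilde N$. Since $\pi_k=f\circ\pi_{k+1}$ on $W_{k+1}$, we have $Z_{k+1}\subset Z_k$.

Let $\mathcal A=\varinjlim\OO(W_m)$ be the ring of germs of holomorphic functions at the end. By Lemma \ref{kato}, the map $\pi_k^*$ embeds $\OO_{S,o}$ into $\mathcal A$. Call the image $R_k$, its maximal ideal $\mm_k$, and its completion $\widehat R_k$. Then
$$R_k\subset R_{k+1},\qquad \mathcal A=\bigcup_kR_k,\qquad \tau^*R_k=R_{k-1}.$$
On $R_k\cong\OO_{S,o}$, the map $\tau^*$ acts as $f^*$. As $S$ is normal, $\widehat R_k$ is a domain.
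\end{setup}

\begin{lemma}\label{extend}
The set $Z_k\cup W_m$ is connected for all $k$ and $m$. If $\varphi$ is holomorphic on a neighbourhood of this set, then its germ at the end lies in $R_k$.
\end{lemma}

\begin{proof}
We may assume $k=0$. For $m\le0$ use Lemma \ref{kato}(1), so let $m\ge1$. The fibre $q_m^{-1}(o)$ is connected and meets $S_m$. Its part outside $S_m$ is $Z_0\setminus W_m$. So every non-empty open and closed subset of $Z_0\setminus W_m$ meets $M_m$. This gives the first assertion.

By \ref{facts}(3), $\varphi$ extends from a neighbourhood of $M_{m+1}$ to $S_{m+1}$. We obtain a holomorphic function near $q_{m+1}^{-1}(o)$ in $V_{m+1}$. It descends to a germ $h\in\OO_{S,o}$. Near the end we then have $\varphi=h\circ f^{m+1}\circ\pi_{m+1}=h\circ\pi$.
\end{proof}

We need two finiteness results.

\begin{lemma}\label{finite}
Let $\mu:C\to N$ be a holomorphic map from a reduced compact complex space. Denote also by $\mu$ the map $\widetilde C=C\times_N\widetilde N\to\widetilde N$. Then $\mu^{-1}(Z_0\setminus Z_1)$ has finitely many irreducible components.
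\end{lemma}

\begin{proof}
Put $H=f^{-1}(o)\setminus\{o\}$. Then $(Z_0\setminus Z_1)\cap W_1=\pi_1^{-1}(H)$. Note that
$$(*)\qquad\text{for each $s\in S$, there is at most one $i\ge0$ with $f^i(s)\in H$.}$$
Suppose first that $C$ is an irreducible subvariety of $N$. The irreducible components of $\widetilde C$ are then either the translates of one compact variety $C_0$, or each invariant under a non-zero power of $\tau$.

In the first case, $\tau^i(C_0)$ misses $W$ for $i\ll0$. For $i\gg0$, these translates are contracted by $\pi_1$ to the successive points of an $f$-orbit. By $(*)$, only finitely many translates meet $Z_0\setminus Z_1$, and each contributes finitely many components.

In the second case, no component of $\widetilde C$ lies in $W_1$. So every irreducible component of $\widetilde C\cap W_1$ accumulates on $M_1$, near which $\pi_1$ is an open embedding. By Lemma \ref{kato}(3), the set
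$$B=\pi_1(\widetilde C\cap W_1)\setminus\{o\}$$
is therefore analytic in $S\setminus\{o\}$, of pure dimension $\dim C>0$. Its closure in $S$ is analytic by the Remmert--Stein theorem. Choose a small neighbourhood $S'$ of $o$ such that $B\cap H\cap S'$ has finitely many irreducible components. By $(*)$ and Lemma \ref{kato}(3), we may also assume that $\pi_1$ is an isomorphism over $H\cap S'$. So only finitely many components of $\widetilde C\cap(Z_0\setminus Z_1)$ meet $\pi_1^{-1}(S')$. Since $Z_0\setminus\pi_1^{-1}(S')$ is compact, there are only finitely many others.

For general $\mu$ we use induction on $\dim C$. After resolving the components of $C$, we may assume that $C$ is a manifold. There is a proper analytic subset $E\subset\mu(C)$ such that $\mu$ is a proper submersion of manifolds over $\mu(C)\setminus E$. Under a proper submersion, the preimage of an irreducible set has finitely many irreducible components. So the case already treated handles the part over $\mu(C)\setminus E$. The inductive hypothesis applies to $\mu^{-1}(E)$.
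\end{proof}

\begin{lemma}\label{der}
For $e\ge0$, let $\mathcal L_e$ be the space of continuous $\C$-derivations $\xi:R_0\to\widehat R_e$ such that $\xi\circ\tau^*=\tau^*\circ\xi$. Then $\dim_\C\mathcal L_e<\infty$.
\end{lemma}

\begin{proof}
The continuous derivations $R_0\to\widehat R_e$ form a finite $\widehat R_e$-module. So the submodule generated by $\mathcal L_e$ has generators $\xi_1,\dots,\xi_r\in\mathcal L_e$. Let $\xi=\sum a_i\xi_i$ belong to $\mathcal L_e$. For $m\ge0$ we have
$$\xi\circ\tau^{m*}=\tau^{m*}\circ\xi=\Big(\sum\tau^{m*}(a_i)\,\xi_i\Big)\circ\tau^{m*}.$$
As $f^m$ has generic rank $n$ and $\widehat R_e$ is a domain containing $R_0$, a continuous derivation is determined by its restriction to $\tau^{m*}R_0$. Hence
$$\xi=\sum\tau^{m*}(a_i)\,\xi_i\qquad\text{for all }m\ge0.$$
By Lemma \ref{kato}(2), $\tau^{m*}(a_i)$ converges to the constant $a_i(o)$ in each finite-dimensional space $R_e/\mm_e^j$. Letting $m\to\infty$, we get $\xi=\sum a_i(o)\xi_i$.
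\end{proof}

\section{Proof of Theorems}

Throughout this section, $X$ is of shell type and $n=\dim X\ge3$. We prove Theorem \ref{thS2}, from which the results of the introduction follow.

\begin{setup}\label{model}
We first transfer the objects of Section 2 to $X$.

(1) Choose modifications $\nu:X'\to X$ and $\mu:X'\to N$, where $X'$ is a manifold and $N$ has a shell. They induce isomorphisms of fundamental groups. So they lift to modifications $\nu:\widetilde X'\to\widetilde X$ and $\mu:\widetilde X'\to\widetilde N$ of infinite cyclic covers, commuting with $\tau$. For $E\subset\widetilde N$, write $T(E)=\nu(\mu^{-1}(E))$. If $E$ is connected, so is $T(E)$.

(2) Put
$$D_k=T(Z_k),\qquad U_k=\{x\in\widetilde X:\mu(\nu^{-1}(x))\subset W_k\}.$$
The $D_k$ are closed analytic subsets of $\widetilde X$. The $U_k$ are open and form a basis of neighbourhoods of an end of $\widetilde X$. The ring of germs at this end is again $\mathcal A$. The map $\pi_k\circ\mu$ descends to a holomorphic map $p_k:U_k\to S$. By compactness of $X'$, there is an integer $b\ge0$ with $T(W_k)\subset U_{k-b}$ for all $k$. It follows that
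$$D_{k+b}\subset p_k^{-1}(o)\subset D_k,\qquad \bigcap_kD_k=\emptyset.$$

(3) Let $s\ne o$. The fibre $p_0^{-1}(s)$ is open in the connected set $T(\pi^{-1}(s))$. So if this fibre has an isolated point, it consists of that point alone.

(4) Let $\Gamma$ be as in Theorem \ref{thS}. Let $\widetilde\Gamma$ be the group of all lifts of its elements to $\widetilde X$. Then $\tau$ is central in $\widetilde\Gamma$, and $\Gamma=\widetilde\Gamma/\langle\tau\rangle$. Take a continuous function $\eta:\widetilde X\to\mathbb R$ with $\eta\circ\tau=\eta+1$. For $g\in\widetilde\Gamma$, the function $\eta\circ g-\eta$ descends to $X$, so it is bounded. Thus there is a $j$, depending on $g$, with $g(U_k)\subset U_{k-j}$ for all $k$. In particular, $\widetilde\Gamma$ acts on $\mathcal A$.
\end{setup}

\begin{lemma}\label{hopf}
If $Z_0=\emptyset$, then $\Gamma$ embeds into some $\GL_d(\C)$.
\end{lemma}

\begin{proof}
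Lemma \ref{extend} gives $\mathcal A=R_0$. By Lemma \ref{der}, there is a $j\ge2$ such that no non-zero element of $\mathcal L_0$ takes all its values in $\mm_0^j\widehat R_0$. Suppose that $g\in\widetilde\Gamma$ acts trivially on $V=R_0/\mm_0^j$. Then $\log g^*$ is an element of $\mathcal L_0$ with values in $\mm_0^j\widehat R_0$, so it is zero. Hence $p_0\circ g=p_0$ near the end, and $g=\mathrm{id}$ by \ref{model}(3).

Thus $\widetilde\Gamma$ embeds into $\GL(V)$. Let $z$ be the image of $\tau$. By Lemma \ref{kato}(2), $|\det z|\ne1$. Choose a logarithm $\log z$ which is a polynomial in $z$, and put $\chi(g)=\log|\det g|/\log|\det z|$. Then
$$g\longmapsto\big(g\exp(-\chi(g)\log z),\ e^{2\pi i\chi(g)}\big)\in\GL(V)\times\C^*$$
is a homomorphism on $\widetilde\Gamma$ with kernel $\langle\tau\rangle$.
\end{proof}

Assume in the next three lemmas that $Z_0\ne\emptyset$. Let $\mathcal D$ be the set of irreducible closed analytic subsets of $\widetilde X$ that lie in some $D_k$, ordered by inclusion. The {\it level} of $Y\in\mathcal D$ is the integer
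$$\ell(Y)=\max\{k:Y\subset D_k\}.$$
It satisfies $\ell(\tau Y)=\ell(Y)+1$. The point of the following key lemma is that the constant $c$ does not depend on $g$.

\begin{lemma}\label{key}
There are integers $r\ge1$ and $c\ge0$, and a homomorphism
$$\Gamma\to\big(\Z^r/\Z(1,\dots,1)\big)\rtimes\mathfrak S_r,$$
whose kernel $\Lambda$ lifts isomorphically to a subgroup of $\widetilde\Gamma$ with the following properties.
\begin{itemize}
\item[(1)] $\Lambda$ preserves each maximal element of $\mathcal D$.
\item[(2)] $g(D_k)\subset D_{k-c}$ for all $g\in\Lambda$ and all $k$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that $\widetilde\Gamma$ preserves $\mathcal D$. Given $g\in\widetilde\Gamma$, choose $j$ with $g(T(W_0))\subset U_{-j}$. Let $h\in\OO(S)$ vanish at $o$. The function $h\circ p_{-j}\circ g\circ\nu$ on $\mu^{-1}(W_0)$ descends to $W_0$. By Lemma \ref{kato}(1), it comes from some $h'\in\OO(S)$. It tends to $0$ along the end, so $h'(o)=0$. Hence it vanishes on $\mu^{-1}(Z_0)$. Since $h$ is arbitrary,
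$$g(D_0)\subset p_{-j}^{-1}(o)\subset D_{-j}.$$
As $g$ commutes with $\tau$, it preserves $\mathcal D$.

Each irreducible component of $D_0$ of level $0$ is the image of a component of $\mu^{-1}(Z_0)$ not contained in $\mu^{-1}(Z_1)$. By Lemma \ref{finite} there are finitely many of these; call them $Y_1,\dots,Y_s$. An element $Y\in\mathcal D$ of level $k$ lies in a component of $D_k$, and this component has level exactly $k$. So $Y\subset\tau^kY_i$ for some $i$.

In particular, the maximal elements of $\mathcal D$ form finitely many free $\langle\tau\rangle$-orbits, say $r$ of them. The permutations of the maximal elements that commute with $\tau$ form the group $\Z^r\rtimes\mathfrak S_r$, in which $\tau=(1,\dots,1)$. The action of $\widetilde\Gamma$ therefore gives the required homomorphism. An element of its kernel has a unique lift preserving all maximal elements. This proves (1).

For dimension reasons, each $Y_i$ lies in a maximal element of $\mathcal D$. Choose $c\ge0$ such that these $s$ maximal elements have level at least $-c$. Then every element of $\mathcal D$ of level at least $k$ lies in a maximal element contained in $D_{k-c}$. Applying this to the components of $D_k$, we deduce (2) from (1).
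\end{proof}

From now on we regard $\Lambda$ as a subgroup of $\widetilde\Gamma$. Put $e=b+c$, and fix a maximal element $Y\in\mathcal D$ of level at least $2e$.

Each $h\in R_e$ is the pullback of a germ at $o$. Pulling this germ back by $p_e$ gives an extension $\bar h$ of $h$ to a neighbourhood of $D_{e+b}\cup U_m$, for $m\gg0$. This set contains $Y$. Let $v(h)$ be the order of vanishing of $\bar h$ at a general point of $Y$. Define
$$A=\sum_{g\in\Lambda}g^*R_0\subset\mathcal A,$$
where the sum is a sum of vector subspaces.

\begin{lemma}\label{rep}
We have $A\subset R_e$. For $h\in A$ and $g\in\Lambda$, we have $\overline{g^*h}=\bar h\circ g$ near $Y$. The subspaces $A_j=\{h\in A:v(h)\ge j\}$ are $\Lambda$-stable and of finite codimension in $A$.
\end{lemma}

\begin{proof}
An element $h\in R_0$ extends, by means of $p_0$, to a neighbourhood of $D_b\cup U_m$ for $m\gg0$. By Lemma \ref{key}(2), $g^*h$ extends to a neighbourhood of $D_e\cup U_{m'}$ for $m'\gg0$. Pull this extension back by $\nu$ and descend along $\mu$. We get a function near $Z_e\cup W_{m''}$ for some $m''$. So $g^*h\in R_e$ by Lemma \ref{extend}.

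Let $h\in A$. Since $g(D_{2e})\subset D_{e+b}$, both $\overline{g^*h}$ and $\bar h\circ g$ are holomorphic near $T(Z_{2e}\cup W_m)$ for $m\gg0$. This set contains $Y$, and is connected by Lemma \ref{extend}. The two functions have the same germ at the end, so they agree near $Y$.

As $g(Y)=Y$, it follows that $v(g^*h)=v(h)$. Finally, $Y\subset p_e^{-1}(o)$ gives $A\cap\mm_e^j\subset A_j$.
\end{proof}

\begin{lemma}\label{faithful}
For $j\gg0$, the group $\Lambda$ acts faithfully on $A/A_j$.
\end{lemma}

\begin{proof}
Let $\Lambda_j$ be the kernel of the action. Choose $h_1,\dots,h_n\in\mm_0$ such that $R_0$ is finite over $B=\C\{h_1,\dots,h_n\}$. Choose $h_{n+1}\in\mm_0$ generating the extension of fraction fields. Let $Q$ be its monic minimal polynomial over $B$, and $\Delta\in B\setminus\{0\}$ the discriminant. Then $\Delta R_0\subset B[h_{n+1}]$.

Fix a coordinate chart of $\widetilde X$ around a smooth point $y$ of $Y$. The map $P=(\bar h_1,\dots,\bar h_n)$ has generic rank $n$. Let $\delta$ be the order of its Jacobian determinant $J$ along $Y$, and put $\delta'=v(\Delta)$.

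{\it Step 1. If $j\ge2\delta+\delta'+2$, then each $g\in\Lambda_j$ fixes $y$ and acts trivially on $T_y\widetilde X$.}

In the chart, consider the arc $\gamma(t)=y'+tw$, where $y'\in Y$ and $w\in\C^n$ are general. Then $J$ and $\bar\Delta$ have orders $\delta$ and $\delta'$ along $\gamma$. By Lemma \ref{rep},
$$\bar h\circ g\circ\gamma\equiv\bar h\circ\gamma\bmod t^j\qquad\text{for all }h\in R_0.$$
Lemma \ref{newton} gives an arc $\gamma'\equiv\gamma\bmod t^{j-\delta}$ with $P\circ\gamma'=P\circ g\circ\gamma$. The orders of $J$ and $\bar\Delta$ along $\gamma'$ are still $\delta$ and $\delta'$.

The series $\bar h_{n+1}\circ\gamma'$ and $\bar h_{n+1}\circ g\circ\gamma$ are roots of the same monic polynomial, namely the restriction of $Q$ to $P\circ\gamma'$. They are congruent modulo $t^{j-\delta}$, while the discriminant has order $\delta'<j-\delta$. So they are equal. Since $\Delta R_0\subset B[h_{n+1}]$, we obtain
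$$p_0\circ\gamma'=p_0\circ g\circ\gamma.$$
For small $t\ne0$ we have $J(\gamma'(t))\ne0$. So $\gamma'(t)$ is isolated in its $p_0$-fibre. Also $p_0(\gamma'(t))\ne o$, because $P\circ\gamma'$ is not constant. By \ref{model}(3),
$$g\circ\gamma=\gamma'\equiv\gamma\bmod t^2.$$
As $y'$ and $w$ are general, Step 1 follows by continuity.

{\it Step 2. $\Lambda_j$ is trivial for $j\gg0$.}

The map $h\mapsto\bar h$ induces a local homomorphism $\widehat R_e\to\widehat\OO_{\widetilde X,y}$. We claim that it is injective. Indeed, the domain $\widehat R_e$ is finite over the power series ring in a convergent system of parameters. This subring injects because $p_e$ has generic rank $n$, and every non-zero ideal of $\widehat R_e$ meets it non-trivially. By Chevalley's lemma \cite[Chapter VIII, \S 5, Theorem 13]{ZS}, the adic topology of $\widehat R_e$ is therefore induced from that of $\widehat\OO_{\widetilde X,y}$.

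Let $g\in\Lambda_j$, with $j$ as in Step 1. Then
$$\xi=\log g^*=\sum_{i\ge1}\frac{(-1)^{i+1}}{i}(g^*-1)^i$$
is a continuous derivation of $\widehat\OO_{\widetilde X,y}$. For $h\in R_0$, every term $(g^*-1)^ih$ lies in $A_j\subset R_e$. So the series for $\xi(h)$ converges in $\widehat R_e$, and $\xi(h)$ vanishes to order at least $j$ at $y$. Since $g$ commutes with $\tau$, we have $\xi|_{R_0}\in\mathcal L_e$.

By Lemma \ref{der}, $\mathcal L_e$ is finite-dimensional. So for $j$ large, independently of $g$, the vanishing to order $j$ forces $\xi|_{R_0}=0$. Since $J\ne0$, we get $\xi=0$. Thus $g$ acts trivially on $\widehat\OO_{\widetilde X,y}$, and $g=\mathrm{id}$.
\end{proof}

The next theorem contains Theorems \ref{thJ} and \ref{thS}.

\begin{theorem}\label{thS2}
Let $X$ be a compact complex manifold of shell type with $\dim X\ge3$ and first Betti number $b_1$. There are integers $r,d\ge1$ and subgroups $\Lambda\lhd\Gamma\lhd\Aut(X)$ with embeddings
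$$\Aut(X)/\Gamma\hookrightarrow\GL_{b_1}(\Z),\qquad
\Gamma/\Lambda\hookrightarrow\Z^{r-1}\rtimes\mathfrak S_r,\qquad
\Lambda\hookrightarrow\GL_d(\C).$$
Every torsion subgroup of $\Aut(X)$ has an abelian subgroup of index at most $3^{b_1^2}\,r!\,C_d$, and $\Aut(X)$ satisfies the Tits alternative.
\end{theorem}

\begin{proof}
If $Z_0=\emptyset$, take $\Lambda=\Gamma$ and $r=1$, and apply Lemma \ref{hopf}. Otherwise apply Lemmas \ref{key}, \ref{rep} and \ref{faithful}, with $d=\dim A/A_j$.

Let $G\le\Aut(X)$ be a torsion subgroup. By Lemma \ref{groups}(1), $[G:G\cap\Gamma]\le3^{b_1^2}$. A torsion subgroup of $\Z^{r-1}\rtimes\mathfrak S_r$ injects into $\mathfrak S_r$, so $[G\cap\Gamma:G\cap\Lambda]\le r!$. Now apply Lemma \ref{groups}(2) to $G\cap\Lambda$. The Tits alternative follows from Lemma \ref{groups}(3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A Kato manifold has a shell by definition. Let $N$ be locally conformally K\"ahler with potential. Then a Galois cover of $N$ carries a proper strictly plurisubharmonic function $\varphi$ with values in $\mathbb R_{>0}$, which the deck group multiplies by a non-trivial discrete group of constants. So $\log\varphi$ induces a homotopically non-trivial map from $N$ to a circle. A regular fibre is strongly pseudoconvex and homologically non-trivial, so one of its components is a shell.

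Thus $X$ has a finite \'etale cover of shell type. A finite \'etale cover of a manifold with a shell again has a shell, since the preimage of the shell is homologically non-trivial. Hence being of shell type passes to finite \'etale covers. As $\pi_1(X)$ is finitely generated, we may therefore choose a finite cover $X_1\to X$ of shell type corresponding to a characteristic subgroup. Every automorphism of $X$ lifts to $X_1$. So $\Aut(X)$ is the quotient of a subgroup of $\Aut(X_1)$ by a finite normal subgroup. Both the T-Jordan property and the Tits alternative pass to such quotients.
\end{proof}

\end{document}
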